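\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonradial self-similar solutions]{Large nonradial self-similar solutions\\ of the parabolic-elliptic Keller--Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth self-similar solutions of the parabolic-elliptic Keller--Segel model in $\R^d$, $d\ge3$, with initial data $a(x/|x|)u_C(x)$, where $u_C$ is the Chandrasekhar solution. No symmetry, sign or boundedness of $a$ is required. The size condition is a bound on the $L^{d/2}$ mean of $a_+$ by the exact threshold of the radial problem, which exceeds $1$ for $d\le9$ and equals $1$ for $d\ge10$. Equality is allowed, the only exception being $u_C$ itself for $d\ge10$. The same number is the optimal constant for global existence in weak $L^{d/2}$.
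\end{abstract}

\maketitle

\section{Statement of the problem}

The subject of this paper is the Keller--Segel system
\begin{equation}\label{KS}
 u_t-\Delta u+\nabla\cdot(u\nabla\psi)=0,\qquad -\Delta\psi=u,\qquad t>0,\ x\in\R^d,
\end{equation}
with $d\ge3$. The second equation always means $\nabla\psi=\nabla E_d*u$, where $E_d(x)=\frac{1}{(d-2)\sigma_d}|x|^{2-d}$ and $\sigma_d$ is the area of $\Sd$. If $u$ is a solution, then so is $u_\lambda(t,x)=\lambda^2u(\lambda^2t,\lambda x)$. The solutions fixed by all these rescalings are the \emph{self-similar} ones,
\begin{equation}\label{ss}
 u(t,x)=\frac1t\,U\Big(\frac{x}{\sqrt t}\Big).
\end{equation}
Their initial data are homogeneous of degree $-2$. We write such data as
\begin{equation}\label{data}
 u_0(x)=a\Big(\frac{x}{|x|}\Big)u_C(x),\qquad u_C(x)=\frac{2(d-2)}{|x|^2},
\end{equation}
where $u_C$ is the singular steady state of Chandrasekhar, and we measure them by
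$$
 \|a\|=\Big(\frac1{\sigma_d}\int_{\Sd}|a|^{d/2}\Big)^{2/d}.
$$

A \emph{regular solution} with the datum $u_0\in L^{d/2,\infty}(\R^d)$ is a smooth solution of \eqref{KS} on $(0,\infty)\times\R^d$ such that
$$
 \cN(u)\equiv\sup_{t>0}\big(t\|u(t)\|_\infty+\|u(t)\|_{L^{d/2,\infty}}\big)<\infty
$$
and $u(t)\to u_0$ in the sense of distributions as $t\to0$. By Lemma \ref{compact} below, the convergence then holds in $L^1_{\rm loc}(\R^d)$.

Biler, Karch and Wakui \cite[Theorem 1.1]{BKW} constructed self-similar solutions when $a$ is a constant in $(0,1)$. Our main result treats general functions $a$.

\begin{theorem}\label{main}
Let $d\ge3$. The number $\eps_d$ defined in \eqref{epsd} below by means of an ordinary differential equation satisfies
$$
 1<\eps_d<2\quad\text{for }3\le d\le9,\qquad \eps_d=1\quad\text{for }d\ge10,
$$
and has the following property. Suppose that $a\in L^{d/2}(\Sd)$ and
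\begin{equation}\label{size}
 \|a_+\|\le\eps_d,
\end{equation}
and, if $d\ge10$, that $a\not\equiv1$. Then system \eqref{KS} has a regular self-similar solution \eqref{ss} with the initial datum \eqref{data}. Its profile $U\in C^\infty(\R^d)\cap L^\infty(\R^d)$ is invariant under every orthogonal transformation preserving $a$, is nonnegative if $a\ge0$, and satisfies
\begin{equation}\label{limU}
 \lim_{R\to\infty}R^{2-d}\int_{B_R}U\dd x=2\int_{\Sd}a .
\end{equation}
If $\|a_+\|\le1$, then for every $R>0$ and every measurable set $A$ with $|A|\le|B_R|$,
\begin{equation}\label{supU}
 R^{2-d}\int_AU\dd x\le2\sigma_d\|a_+\| .
\end{equation}
\end{theorem}

For $a\equiv\eps\in(0,1)$ we recover \cite[Theorem 1.1]{BKW} with its estimates. The data in Theorem \ref{main} need not lie below $u_C$. For instance, in every dimension one may take $u_0=\delta^{-2/d}u_C$ on any cone which occupies a fraction $\delta\in(0,1)$ of the sphere, and $u_0=0$ elsewhere. The negative part of $a$ may be arbitrarily large.

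The next result shows that Theorem \ref{main} becomes false if $\eps_d$ is increased or if the exception $a\equiv1$ is dropped.

\begin{theorem}\label{sharp}
Let $d\ge3$ and $\eps>0$.
\begin{enumerate}
\item A radial regular self-similar solution with the datum $\eps u_C$ exists if and only if $\eps\le\eps_d$ when $d\le9$, and if and only if $\eps<1$ when $d\ge10$. For $d\le9$ and $\eps=1$ there are infinitely many such solutions.
\item If $\eps>\eps_d$, the solution with the bounded datum $\min\{1,\eps u_C\}$ blows up in finite time.
\end{enumerate}
\end{theorem}

We also prove that every datum, homogeneous or not, whose weak $L^{d/2}$ norm \eqref{bracket} is less than $\eps_d$ gives a global solution (Theorem \ref{global}). By Theorem \ref{sharp}(2), this constant is optimal. For $d\ge15$, $a\ge0$ and $\|a\|\le1$, the nonnegative profile satisfying \eqref{supU} is unique, and for $\|a\|<1$ it describes the large time behavior of other solutions (Section \ref{sec:uniq}).

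\begin{remark}
We do not claim that \eqref{size} is necessary for each individual nonconstant $a$. Nor do we exclude nonradial self-similar solutions with the radial data $\eps u_C$, $\eps>\eps_d$.
\end{remark}

Section \ref{sec:review} discusses earlier work and Section \ref{sec:ideas} explains the method. The comparison principle is proved in Section \ref{sec:comp}, and the radial solutions used as barriers are studied in Section \ref{sec:rad}. Nonradial profiles are constructed in Section \ref{sec:ex}. The borderline case $d\ge10$, $\|a_+\|=1$ is settled in Section \ref{sec:reg}. Section \ref{sec:uniq} deals with uniqueness, and Section \ref{sec:non} with Theorem \ref{sharp}.

\section{Review of other results on self-similar solutions}\label{sec:review}

System \eqref{KS} describes cells attracted by a chemical which they emit, as well as clouds of self-gravitating particles. In the plane its dynamics is governed by the critical mass $8\pi$; see \cite[Section 2]{BKW} for references on this case and on the doubly parabolic system.

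For $d\ge3$, the nonradial self-similar solutions of \eqref{KS} known to us come from contraction arguments, and require data that are small in a scale invariant norm \cite{B,Lem}. Explicit conditions for global existence are available in $L^{d/2}(\R^d)$ \cite{CCE}, but this space contains no nontrivial datum \eqref{data}.

Much more is known about radial solutions, for which the mass of a ball solves a scalar parabolic equation. Global existence below $u_C$ is proved in \cite{BKP}. We shall use the following blowup criterion of Biler and Zienkiewicz \cite[Theorem 2.2]{BZ}. There is an explicit $C(d)<2$ such that the datum $f$ of a nonnegative radial solution which is bounded on $[0,T]\times\R^d$ satisfies
\begin{equation}\label{BZ}
 T\e^{T\Delta}f(0)\le C(d).
\end{equation}
Since $T\e^{T\Delta}u_C(0)=1$, this rules out $\eps u_C$ with $\eps>C(d)$. The range $1\le\eps\le C(d)$ was left open in \cite{BKW}. Naito \cite[Theorem 1.4]{N21} showed that the radial concentration bound of \cite{BKP} is optimal for $d\ge10$, while for $d\le9$ some global solutions exceed it. For $d\ge10$, Theorem \ref{sharp}(2) is a variant of his blowup result. The stability of $u_C$ and blowup in infinite time are studied in \cite{CW,NS}, again for radial data.

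The closest recent work is that of Luongo and Pappalettera \cite{LP}. They study the radial profile with an arbitrary value at the origin and show that its datum is a multiple of $u_C$. For $3\le d\le9$ they prove that large profiles are unstable, and deduce nonuniqueness for the Cauchy problem. Lemma \ref{ode1} and the rescaling in Lemma \ref{ode2} overlap with their analysis and are included for completeness. The radial picture in Theorem \ref{sharp}(1) parallels the one for the semilinear heat equation \cite{SW,N06}, and we obtain it by the same kind of shooting argument. The main novelty of the present paper lies in the nonradial results.

For the Navier--Stokes equations, large self-similar solutions without symmetry were constructed by Jia and \v Sver\'ak \cite{JS} from a priori estimates and a topological argument. We follow this general plan. For \eqref{KS}, however, the a priori estimates can hold only up to a threshold.

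\section{Comments on Theorem \ref{main} and ideas of its proof}\label{sec:ideas}

We replace the mass of a centered ball by the \emph{concentration function}
$$
 k_f(s)=\sup_{|A|\le s}\int_Af\dd x=\int_0^sf^*(s')\dd s',
$$
where $f^*$ is the nonincreasing rearrangement of $f_+$. It is concave in $s$ and convex in $f$, and $k_f(s)/s\to\|f_+\|_\infty$ as $s\to0$. If $s=|B_r|=\sigma_dr^d/d$, we write
$$
 P(s)=\sigma_dr^{d-1},\qquad k_C(s)=k_{u_C}(s)=2\sigma_dr^{d-2},
$$
and we put
\begin{equation}\label{bracket}
 [f]=\sup_{s>0}\frac{k_f(s)}{k_C(s)}.
\end{equation}
Then $[\,|f|\,]$ is the usual norm of $L^{d/2,\infty}(\R^d)$, normalized by $[u_C]=1$. Polar coordinates show that $a_+u_C$ and $\|a_+\|u_C$ are equimeasurable. Hence the datum \eqref{data} satisfies
$$
 [u_0]=\|a_+\|,\qquad[-u_0]=\|a_-\| .
$$

For a radial solution, $M(t,r)=\int_{B_r}u(t,x)\dd x$ solves
\begin{equation}\label{mass}
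 M_t=M_{rr}-\frac{d-1}rM_r+\frac{MM_r}{\sigma_dr^{d-1}},\qquad\text{that is,}\qquad M_t=P(s)^2M_{ss}+MM_s .
\end{equation}
For a general solution, $k_{u(t)}$ is a subsolution of this equation. This use of Talenti's method \cite{T} in chemotaxis is due to D\'iaz, Nagai and Rakotoson \cite{DNR}; see also \cite{KY,CD}. We prove a version which allows singular barriers and solutions of variable sign. It shows that one radial self-similar solution controls all solutions with less concentrated data.

In \cite{BKW}, self-similarity comes from the monotone convergence of approximations. No such monotonicity is available here. Instead, we find a convex, weakly compact set which is invariant under the rescaled flow and whose definition encodes the datum $u_0$. The Schauder--Tychonoff theorem then gives a steady state of this flow, as in the work of Escobedo, Mischler and Rodriguez Ricard \cite{EMR} on coagulation and fragmentation.

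If $d\ge10$ and $\|a_+\|=1$, no bounded radial profile can serve as a barrier. We show that an unbounded sequence of approximate profiles would have rearrangements converging to $u_C$. This is a reverse comparison in the spirit of Chiti \cite{Ch}. The inequalities behind symmetrization then become equalities in the limit, and this forces $a\equiv1$. The last step is related to the theorem of Brothers and Ziemer \cite{BrZ}, but we give a direct proof.

\section{Comparison principle for the concentration function}\label{sec:comp}

We start with the standard local theory. Throughout the paper,
$$
 p=\tfrac{3d}5,\qquad q=\tfrac{3d}7,\qquad X=L^p(\R^d)\cap L^\infty(\R^d),\qquad J(f)=f\,\nabla E_d*f .
$$
Thus $d/2<p<d$, $q>1$ and $1/q=2/p-1/d$. Since $\nabla E_d\in L^1+L^{p'}$, and by the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{J}
 \|\nabla E_d*f\|_\infty\le C\|f\|_X,\qquad\|J(f)\|_q\le C\|f\|_p^2 .
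\end{equation}
In particular, $J$ is a bounded quadratic map on $X$. For $f\in X$, the contraction principle gives a unique maximal solution $u\in L^\infty_{\rm loc}([0,T);X)$ of
\begin{equation}\label{mild}
 u(t)=\e^{t\Delta}f-\int_0^t\nabla\cdot\e^{(t-t')\Delta}J(u(t'))\dd t' .
\end{equation}
It belongs to $C([0,T);L^p)$ and is smooth for $t>0$. On each $[\delta,T']\subset(0,T)$ its derivatives are bounded in $X$ in terms of $\delta$ and $\sup_{t\le T'}\|u(t)\|_X$. Consequently, $u(t,x)\to0$ as $|x|\to\infty$. Since $\frac{\rm d}{{\rm d}t}\|u\|_p^p\le(p-1)\|u\|_\infty\|u\|_p^p$, the solution continues as long as it stays bounded.

\begin{lemma}\label{compact}\leavevmode
\begin{enumerate}
\item If $f_n\rightharpoonup f$ in $L^p$ and the corresponding solutions are bounded in $L^\infty(0,T;X)$, then they converge in $C^\infty_{\rm loc}((0,T)\times\R^d)$ to the solution with the datum $f$.
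\item A regular solution satisfies \eqref{mild} with $f=u_0$, and
\begin{equation}\label{reg}
 \|u(t)\|_m\le Ct^{-1+\frac d{2m}}\quad(m>d/2),\qquad\|u(t)-\e^{t\Delta}u_0\|_q\le Ct^{1/6},
\end{equation}
where $C$ depends only on $d$, $m$ and $\cN(u)$.
\item If $u_n$ are regular solutions, $\sup_n\cN(u_n)<\infty$, and their data converge to $u_0$ as distributions, then a subsequence converges in $C^\infty_{\rm loc}((0,\infty)\times\R^d)$ to a regular solution with the datum $u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the derivative bounds, a subsequence converges in $C^\infty_{\rm loc}$ to some $u$. As $\nabla E_d\in L^1+L^{p'}$, we have $J(u_n)\to J(u)$ pointwise and boundedly. Hence $u$ solves \eqref{mild}, and uniqueness identifies the limit.

(2) The first bound follows by interpolation. With \eqref{J} it gives $\|J(u(t))\|_q\le Ct^{-1/3}$. We may therefore write Duhamel's formula from a time $\delta>0$ and let $\delta\to0$. This proves \eqref{mild} and the second bound.

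(3) Argue as in (1) on each interval $[\delta,\infty)$, and pass to the limit in \eqref{reg}.
\end{proof}

We next record some identities for a smooth function $v$ which tends to $0$ at infinity. For $\theta>0$ put
$$
 D_v(\theta)=-\int_{\{v>\theta\}}\Delta v\dd x .
$$
This function is right-continuous. Integrating $-\Delta v$ against $\min\{(v-\theta)_+,h\}$ gives
\begin{equation}\label{D}
 \int_\theta^{\theta+h}D_v(\theta')\dd\theta'=\int_{\{\theta<v<\theta+h\}}|\nabla v|^2\dd x\qquad(h>0),
\end{equation}
so $D_v\ge0$. If $\{v>\theta\}\subset A\subset\{v\ge\theta\}$ and $b$ is a smooth vector field, then
\begin{equation}\label{level}
 \int_A\Delta v\dd x=-D_v(\theta),\qquad\int_A\nabla\cdot(vb)\dd x=\theta\int_A\nabla\cdot b\dd x .
\end{equation}
Indeed, $\nabla v$ and $\Delta v$ vanish a.e.\ on $\{v=\theta\}$, and $(v-\theta)_+b$ is Lipschitz with compact support.

\begin{lemma}\label{touch}
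Let $v$ be as above, and let $\Phi$ be of class $C^2$ near $s_0>0$, with $\theta\equiv\Phi'(s_0)>0$. If $k_v-\Phi$ has a local maximum at $s_0$, then there is a set $A$ such that $\{v>\theta\}\subset A\subset\{v\ge\theta\}$ and
$$
 |A|=s_0,\qquad\int_Av\dd x=k_v(s_0),\qquad\int_A\Delta v\dd x\le P(s_0)^2\Phi''(s_0).
$$
\end{lemma}

\begin{proof}
For $0\le\theta_1<\theta_2\le\sup v$, the set $\{\theta_1<v<\theta_2\}$ is open and nonempty. So $v^*$ has no jumps and $k_v\in C^1(0,\infty)$. Hence $v^*(s_0)=\theta$, which gives a set $A$ with all the listed properties except the last. If $\Phi''(s_0)\ge0$, the last one follows from $D_v\ge0$.

Let $\Phi''(s_0)<0$. By the mean value theorem there are $s_j\nearrow s_0$ with $v^*(s_j)\ge\Phi'(s_j)\equiv\theta+h_j$. Here $h_j>0$ and $h_j/(s_0-s_j)\to-\Phi''(s_0)$. Since $|\{v\ge\theta+h_j\}|\ge s_j$, the set $\Omega_j=\{\theta<v<\theta+h_j\}$ has measure at most $s_0-s_j$. The coarea formula, the isoperimetric and Cauchy--Schwarz inequalities, and \eqref{D} give
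$$
 h_j^2P(s_j)^2\le\Big(\int_{\Omega_j}|\nabla v|\dd x\Big)^2\le(s_0-s_j)\int_\theta^{\theta+h_j}D_v(\theta')\dd\theta' .
$$
Divide by $h_j(s_0-s_j)$ and let $j\to\infty$ to get $D_v(\theta)\ge-P(s_0)^2\Phi''(s_0)$.
\end{proof}

\begin{theorem}[Comparison principle]\label{comp}
Let $u$ be the solution with a datum $f\in X$, existing on $[0,T]$, and let $\chi\in\{1,-1\}$. Let $\bar k\in C([0,T]\times[0,\infty))\cap C^{1,2}((0,T]\times(0,\infty))$ satisfy, for some $c>0$,
$$
 0\le\bar k\le c(1+s),\qquad\bar k_s\ge0,\qquad\bar k_t\ge P(s)^2\bar k_{ss}+\chi\bar k\bar k_s .
$$
If $k_{\chi f}\le\bar k(0,\cdot)$, then $k_{\chi u(t)}\le\bar k(t,\cdot)$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Put $v=\chi u$, $k(t,s)=k_{v(t)}(s)$ and $c'=\sup_{t\le T}\|u(t)\|_\infty$. Since $u\in C([0,T];L^p)$, the function $k$ is continuous and $k\le Cs^{1-1/p}$. Fix $\Lambda>c+c'$ and $\delta>0$, and set
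$$
 \eta=\delta\e^{\Lambda t}(1+s),\qquad\Phi=\bar k+\eta .
$$
We have $k<\Phi$ for $t=0$, for $s=0$, and for all large $s$. If this inequality fails somewhere, there are a first time $t_0>0$ and a point $s_0>0$ with $k(t_0,s_0)=\Phi(t_0,s_0)$.

Apply Lemma \ref{touch} to $v(t_0)$ and $\Phi(t_0,\cdot)$, and note that $\theta=\Phi_s(t_0,s_0)\in(0,c']$. The function $\int_Av(t)\dd x-\Phi(t,s_0)$ is nonpositive for $t\le t_0$ and vanishes at $t_0$. By \eqref{level} and $-\Delta\psi=\chi v$, at $(t_0,s_0)$ we get
$$
 \Phi_t\le\int_Av_t\dd x=\int_A\Delta v\dd x-\theta\int_A\Delta\psi\dd x\le P^2\Phi_{ss}+\chi\Phi\Phi_s .
$$
Subtracting the inequality for $\bar k$ yields
$$
 \Lambda\eta\le\chi(\bar k\eta_s+\eta\theta)\le(c+c')\eta ,
$$
a contradiction. It remains to let $\delta\to0$.
\end{proof}

We shall use three kinds of barriers $\bar k$:
\begin{itemize}
\item[(B1)] the mass function of a nonnegative radial solution, with $\chi=1$;
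\item[(B2)] $\eps k_C$, where $\eps\ge0$ and $\chi\eps\le1$ (recall that $P^2k_C''+k_Ck_C'=0$);
\item[(B3)] $s/(t+t_1)$, where $t_1>0$ and $\chi=-1$.
\end{itemize}

\section{Radial self-similar solutions}\label{sec:rad}

The function \eqref{ss} solves \eqref{KS} if and only if
\begin{equation}\label{profile}
 \Delta U+\nabla\cdot\Big(U\Big(\frac x2-\nabla E_d*U\Big)\Big)=\frac{d-2}2U .
\end{equation}
For $U(x)=V(y)$, $y=|x|$, integration over balls turns this into
\begin{equation}\label{V}
 V'+\Big(\frac y2+\frac{2w}y\Big)V=(d-2)\frac wy,\qquad w(y)=\frac1{2y^{d-2}}\int_0^yV(\rho)\rho^{d-1}\dd\rho .
\end{equation}
Let a dot denote the derivative in $\tau=\log y$. Then $y^2V=2\dot w+2(d-2)w$, and the differential equation in \eqref{V} becomes
\begin{equation}\label{w}
 \ddot w+\big(d-4+2w+\tfrac12y^2\big)\dot w+2(d-2)w(w-1)=0 .
\end{equation}
The solution $w\equiv1$ corresponds to $u_C$. Put $F(w)=\frac{d-2}3(w-1)^2(2w+1)$, so that $F'(w)=2(d-2)w(w-1)$. Then
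\begin{equation}\label{energy}
 \cE=\tfrac12\dot w^2+F(w)\qquad\text{satisfies}\qquad\dot\cE=-\big(d-4+2w+\tfrac12y^2\big)\dot w^2 .
\end{equation}
We also note that the integrating factor $\e^{y^2/4}$ gives the implication
\begin{equation}\label{damp}
 |\dot h+\tfrac12y^2h|\le B\ \text{ for }y\ge2\quad\Longrightarrow\quad|h|\le C\big(B+|h|_{y=2}\big)y^{-2}\ \text{ for }y\ge2 .
\end{equation}

\begin{lemma}\label{ode1}
For $\alpha\ge0$, problem \eqref{V} with $V(0)=\alpha$ has a unique solution $(V_\alpha,w_\alpha)$. It is global, $0\le V_\alpha\le\alpha$, and the limit $\ell(\alpha)=\lim_{y\to\infty}w_\alpha(y)$ exists. The function $\ell$ is continuous, $\ell(0)=0$ and $\ell\le C(d)$. The function $V_\alpha(|x|)$ is the profile of a regular self-similar solution with the datum $\ell(\alpha)u_C$. Every radial regular self-similar solution with a positive datum arises in this way.
\end{lemma}

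\begin{proof}
In the variable $\xi=y^2$, problem \eqref{V} reads
\begin{equation}\label{xi}
 4V_\xi=(d-2)m-V-2mV,\qquad m(\xi)=\int_0^1V(\xi\rho^2)\rho^{d-1}\dd\rho .
\end{equation}
For each real $\alpha$, the contraction principle gives a unique local solution. It is smooth in $\xi\ge0$ and continuous in $\alpha$. If $\alpha\ne0$, then $V$ keeps the sign of $\alpha$, because at a first zero $V'=(d-2)w/y$ would have that sign too. This proves the last assertion. For $\alpha>0$, differentiation of \eqref{V} gives
$$
 V''+\Big(\frac{d-1+2w}y+\frac y2\Big)V'=-V-V^2<0 .
$$
So $V$ decreases, and the solution is global.

By \eqref{energy}, $\cE$ is nonincreasing for $y\ge2$. Hence $w$ and $\dot w$ are bounded, locally uniformly in $\alpha\ge0$. Then \eqref{w} and \eqref{damp} give $\dot w=O(y^{-2})$, with the same uniformity. Thus $\ell$ exists and is continuous, and $y^2V_\alpha\to2(d-2)\ell(\alpha)$. It follows that the self-similar solution is regular and has the datum $\ell(\alpha)u_C$. Applying \eqref{BZ} to its value at a time $\delta$ and letting $\delta\to0$, we get $\ell(\alpha)\le C(d)$.
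\end{proof}

We can now define
\begin{equation}\label{epsd}
 \eps_d=\sup_{\alpha>0}\ell(\alpha)\le C(d)<2 .
\end{equation}

\begin{lemma}\label{ode2}
As $\alpha\to\infty$, we have $w_\alpha\to1$ uniformly on $[y_0,\infty)$ for each $y_0>0$. In particular, $\ell(\alpha)\to1$. If $d\le9$, the number $N(\alpha)$ of zeros of $w_\alpha-1$ tends to infinity.
\end{lemma}

\begin{proof}
The function $\alpha^{-1}V_\alpha(y/\sqrt\alpha)$ solves \eqref{xi} with the linear terms on the right multiplied by $1/\alpha$. It therefore converges locally uniformly to $\e^\phi$, where $\phi$ is the radial solution of $\Delta\phi+\e^\phi=0$ with $\phi(0)=0$. Accordingly, $w_\alpha(y/\sqrt\alpha)$ converges in $C^1_{\rm loc}(0,\infty)$ to a nonconstant solution $W$ of \eqref{w} without the term $\frac12y^2\dot w$. It is classical that $y^2\e^{\phi(y)}\to2(d-2)$ as $y\to\infty$ \cite{JL}. Hence $(W,\dot W)\to(1,0)$.

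Let $0<\delta<F(1/2)$. There is $Y$ such that, for all large $\alpha$, we have $w_\alpha>1/2$ and $\cE<\delta$ at $y=Y/\sqrt\alpha$. By \eqref{energy}, $\cE$ does not increase while $w_\alpha\ge1/2$. So both inequalities persist for all larger $y$, which proves the first claim.

The characteristic polynomial of the limit equation at $(1,0)$ is $\nu^2+(d-2)\nu+2(d-2)$, with discriminant $(d-2)(d-10)$. For $d\le9$ this point is a focus, so $W-1$ changes sign infinitely often. Thus $N(\alpha)\to\infty$.
\end{proof}

\begin{lemma}\label{ode3}
If $d\ge10$, then $V_\alpha(|x|)<u_C(x)$ and $\ell(\alpha)<1$ for every $\alpha>0$. Hence $\eps_d=1$.
\end{lemma}

\begin{proof}
We claim that $0<\dot w<4(1-w)$. This holds for small $y$. Consider a first point where it fails. There $(w,\dot w)\ne(1,0)$, by uniqueness for \eqref{w}. If $\dot w=0$ and $w<1$, then $\ddot w>0$, which is impossible. If $\dot w=4(1-w)>0$, then
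$$
 \ddot w+4\dot w=(1-w)\big(32-4d+(2d-12)w-2y^2\big)<(1-w)(20-2d)\le0,
$$
which is impossible as well. The claim gives $y^2V=2\dot w+2(d-2)w<2(d-2)$.

The function $h=\dot w/(1-w)\in(0,4)$ satisfies
$$
 \dot h+\tfrac12y^2h=h^2-(d-4+2w)h+2(d-2)w ,
$$
so $h=O(\e^{-2\tau})$ by \eqref{damp}. Therefore $\log(1-w)$ has a finite limit.
\end{proof}

\begin{lemma}\label{ode4}
If $3\le d\le9$, then $\ell(\alpha)-1$ takes both signs for arbitrarily large $\alpha$. Hence $\eps_d>1$, and the supremum in \eqref{epsd} is attained.
\end{lemma}

\begin{proof}
The function $z=w_\alpha-1$ solves the linear equation
$$
 L_\alpha z\equiv\ddot z+\big(d-4+2w_\alpha+\tfrac12\e^{2\tau}\big)\dot z+2(d-2)w_\alpha z=0,
$$
so its zeros are simple. Fix $\alpha_0>0$ and put $h=1+\e^{-\tau}$. Uniformly for $\alpha$ near $\alpha_0$, we have $L_\alpha h=-\frac12\e^\tau+O(1)<0$ on some half-line $[\tau_0,\infty)$. There $z/h$ has no positive local maximum and no negative local minimum. So $z$ has at most one zero in $[\tau_0,\infty)$, and if it has one, then $\ell(\alpha)\ne1$.

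Increase $\tau_0$ beyond the last zero of $w_{\alpha_0}-1$. For $\alpha$ near $\alpha_0$, the function $z$ has exactly $N(\alpha_0)$ zeros in $(-\infty,\tau_0)$. Thus
\begin{equation}\label{alt}
 \text{either }N(\alpha)=N(\alpha_0),\qquad\text{or }N(\alpha)=N(\alpha_0)+1\text{ and }\ell(\alpha)\ne1 .
\end{equation}

For $j>N(1)$, let $\alpha_j=\inf\{\alpha\ge1:N(\alpha)\ge j\}$, which is finite by Lemma \ref{ode2}. By \eqref{alt}, we have $N(\alpha_j)<j$, and there is $\beta_j>\alpha_j$ with $N(\beta_j)=j$ and $\ell(\beta_j)\ne1$. The sign of $\ell(\beta_j)-1$ is $(-1)^{j+1}$. Moreover, $\beta_j\to\infty$ because $N$ is locally bounded. The last assertion follows from $\ell(0)=0$ and $\ell(\infty)=1$.
\end{proof}

\section{Existence of self-similar solutions}\label{sec:ex}

In this section we assume that $u_0\in L^{d/2,\infty}(\R^d)$ satisfies
\begin{equation}\label{sub}
 [u_0]\le\eps_d\quad\text{if }d\le9,\qquad[u_0]<1\quad\text{if }d\ge10 .
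\end{equation}
By Section \ref{sec:rad}, we can fix $\alpha>0$ with $\ell(\alpha)\ge[u_0]$. For $s=|B_r|$ put $K_\alpha(s)=\int_{B_r}V_\alpha(|x|)\dd x$. Let $\cB$ be the set of all $f\in L^p(\R^d)$ such that
$$
 k_f\le K_\alpha,\qquad f\ge-1,\qquad[-f]\le[-u_0],
$$
and also $[f]\le[u_0]$ in the case $[u_0]\le1$. This set is convex and closed in $L^p$. Since $K_\alpha\le\min\{\alpha s,\|w_\alpha\|_\infty k_C\}$, it is bounded in $L^\infty\cap L^{d/2,\infty}$, and hence in $X$.

\begin{theorem}\label{global}
Under assumption \eqref{sub}, there is a regular solution with the datum $u_0$ such that $tu(t,\sqrt t\,\cdot)\in\cB$ for all $t>0$. It is invariant under every orthogonal transformation preserving $u_0$.
\end{theorem}

\begin{proof}
Let $u_n$ be the solution with the datum $\max\{-n,\min\{u_0,n\}\}\in X$. By uniqueness, it has the symmetries of $u_0$. The function
$$
 t^{\frac d2-1}K_\alpha(t^{-\frac d2}s)=w_\alpha(r/\sqrt t)\,k_C(s)
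$$
is a barrier of type (B1). It extends continuously to $t=0$, with the value $\ell(\alpha)k_C\ge k_{u_0}$. For $\chi=1$, apply Theorem \ref{comp} with this barrier, and also with $[u_0]k_C$ if $[u_0]\le1$. For $\chi=-1$, apply it with $[-u_0]k_C$ and with $s/(t+1/n)$. We obtain $tu_n(t,\sqrt t\,\cdot)\in\cB$ as long as $u_n$ exists. Thus $u_n$ is global and $\sup_n\cN(u_n)<\infty$. Lemma \ref{compact}(3) completes the proof.
\end{proof}

\begin{theorem}\label{fixed}
If, in addition, $u_0$ is homogeneous of degree $-2$, then the solution in Theorem \ref{global} can be chosen self-similar.
\end{theorem}

\begin{proof}
\emph{Step 1: the rescaled flow.} For $f\in\cB$, let $u$ be the solution with $u(1)=f$. Use the same barriers from the time $1$ on, with $s/t$ as the last one. They show that $u$ exists for all $t\ge1$ and that
$$
 S_tf\equiv tu(t,\sqrt t\,\cdot)\in\cB .
$$
Uniqueness and scaling give $S_tS_{t'}=S_{tt'}$. For fixed $f$, the map $t\mapsto S_tf$ is continuous in $L^p$. The weak topology of $L^p$ makes $\cB$ a compact metrizable space, and each $S_t$ is continuous in this topology by Lemma \ref{compact}(1).

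\emph{Step 2: an invariant set which determines the datum.} For $g\in L^p$ define
$$
 \|g\|_Y=\sup\Big\{\int g\varphi\dd x:\ \varphi\in\mathcal S(\R^d),\ \|\nabla\varphi\|_{q'}\le1\Big\}\in[0,\infty].
$$
This functional is convex and weakly lower semicontinuous, and the heat semigroup does not increase it. Since $d/q=7/3$, it scales as
\begin{equation}\label{Y}
 \|t\,g(\sqrt t\,\cdot)\|_Y=t^{-2/3}\|g\|_Y .
\end{equation}
Put $L=\frac32\sup_{f\in\cB}\|J(f)\|_q$, which is finite by \eqref{J}. Let $\cK$ be the set of those $f\in\cB$ which have the orthogonal symmetries of $u_0$ and satisfy
$$
 \|f-\e^\Delta u_0\|_Y\le L .
$$
Then $\cK$ is convex and weakly compact.

Whenever $tu(t,\sqrt t\,\cdot)\in\cB$, scaling gives $\|J(u(t))\|_q\le\frac23Lt^{-1/3}$. For the solution from Theorem \ref{global}, formula \eqref{mild} therefore yields $u(1)\in\cK$. So $\cK$ is nonempty. Next, if $f\in\cK$ and $u(1)=f$, Duhamel's formula gives
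\begin{equation}\label{trace}
 \|u(t)-\e^{t\Delta}u_0\|_Y\le L+\frac23L\int_1^t(t')^{-1/3}\dd t'=Lt^{2/3}.
\end{equation}
Homogeneity implies $t(\e^{t\Delta}u_0)(\sqrt t\,\cdot)=\e^\Delta u_0$. Hence \eqref{Y} and \eqref{trace} show that $S_t\cK\subset\cK$.

\emph{Step 3: a common fixed point.} Let $t_n=2^{2^{-n}}$. By the Schauder--Tychonoff theorem, the fixed points of $S_{t_n}$ in $\cK$ form a nonempty, weakly compact set. These sets decrease, because $S_{t_n}=S_{t_{n+1}}^2$. Let $U$ belong to all of them. Then $S_tU=U$ for a dense set of $t\ge1$, and so for all $t\ge1$.

Thus \eqref{ss} is a smooth solution for $t>1$ and, by scaling, for all $t>0$. We have $\cN(u)<\infty$ because $U\in\cB$. Finally, \eqref{Y} gives $\|u(t)-\e^{t\Delta}u_0\|_Y\le Lt^{2/3}$ for all $t>0$, so the initial datum is $u_0$.
\end{proof}

\section{Regularity of the profile in the borderline case}\label{sec:reg}

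Until the end of Proposition \ref{border} we assume $d\ge10$. Let $U$ be the profile of a regular self-similar solution, and let $\{U>\theta\}\subset A\subset\{U\ge\theta\}$ with $\theta>0$. Integrating \eqref{profile} over $A$ and using \eqref{level}, we find
\begin{equation}\label{DU}
 D_U(\theta)=\frac d2\theta|A|+\Big(\theta-\frac{d-2}2\Big)\int_AU\dd x .
\end{equation}
The next lemma says that a profile with a high maximum is concentrated at every scale.

\begin{lemma}\label{reverse}
If $[U]\le1$ and $0<\alpha<\sup U$, then $k_U(s)>K_\alpha(s)$ for all $s>0$.
\end{lemma}

\begin{proof}
Write $K=K_\alpha$ and suppose that $k_U(s_1)\le K(s_1)$. The quotient $(k_U-K)/s^{4/d}$ is positive for small $s$ and tends to $0$ as $s\to0$. It therefore has a positive maximum $c$ over $(0,s_1]$ at an interior point $s_0=|B_r|$. Put $h=cs^{4/d}$. Lemma \ref{touch} with $\Phi=K+h$, together with \eqref{DU}, gives
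$$
 0\le P^2\Phi''+\frac d2s\Phi'-\frac{d-2}2\Phi+\Phi\Phi'\qquad\text{at }s=s_0 .
$$
By \eqref{V}, the right-hand side vanishes when $\Phi$ is replaced by $K$. Subtracting, we get
$$
 0\le P^2h''+\frac d2sh'-\frac{d-2}2h+k_Uh'+K'h .
$$
Here $P=ds/r$ and $k_U\le k_C=2ds/r^2$. Also $K'=V_\alpha(r)<2(d-2)/r^2$ by Lemma \ref{ode3}. So the right-hand side is at most
$$
 \Big(\frac{4(4-d)+8+2(d-2)}{r^2}+2-\frac{d-2}2\Big)h=\Big(\frac{20-2d}{r^2}+\frac{6-d}2\Big)h<0,
$$
a contradiction.
\end{proof}

\begin{proposition}\label{border}
Let $a\in L^{d/2}(\Sd)$, $\|a_+\|=1$ and $a\not\equiv1$. Let $U_n$ be a profile given by Theorem \ref{fixed} for the datum $(1-\frac1n)au_C$. Then $\sup_n\|U_n\|_\infty<\infty$.
\end{proposition}

\begin{proof}
We know that $[U_n]\le1$, $[-U_n]\le\|a_-\|$ and $U_n\ge-1$. Suppose that $\sup U_n\to\infty$ along a subsequence. We pass to further subsequences without relabeling.

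\emph{Step 1: the distribution of $U_n$.} Lemmas \ref{reverse} and \ref{ode2} give $k_{U_n}\to k_C$ pointwise. By concavity, the convergence is locally uniform and $U_n^*\to u_C^*$ on $(0,\infty)$. Let
$$
 r(\theta)=\sqrt{2(d-2)/\theta},\qquad\text{so that}\quad\{u_C>\theta\}=B_{r(\theta)},\quad|r'(\theta)|=\frac{r(\theta)}{2\theta}.
$$
For every $\theta>0$ we then have
$$
 \mu_n(\theta)\equiv|\{U_n>\theta\}|\to|B_{r(\theta)}|,\qquad\int_{\{U_n>\theta\}}U_n\dd x=k_{U_n}(\mu_n(\theta))\to2\sigma_dr(\theta)^{d-2}.
$$
Since $\frac d2\theta|B_{r(\theta)}|=(d-2)\sigma_dr(\theta)^{d-2}$, identity \eqref{DU} yields
$$
 D_{U_n}(\theta)\to2\sigma_d\,\theta\,r(\theta)^{d-2}=\frac{\sigma_dr(\theta)^{d-1}}{|r'(\theta)|}.
$$
All three sequences are bounded locally uniformly in $\theta>0$.

\emph{Step 2: an eikonal equation.} Put $\rho_n=r(U_n)$ where $U_n>0$, and $\rho_n=\infty$ elsewhere. Fix an integer $j\ge2$ and set
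$$
 I=\{\theta:1/j<r(\theta)<j\},\qquad\Omega_n=\{U_n\in I\},\qquad\omega=|B_j\setminus B_{1/j}| .
$$
Step 1 gives $|\Omega_n|\to\omega$. By \eqref{D} and dominated convergence,
$$
 \int_{\Omega_n}|\nabla\rho_n|^2\dd x=\int_Ir'(\theta)^2D_{U_n}(\theta)\dd\theta\to\omega .
$$
By the coarea formula and the isoperimetric inequality,
$$
 \int_{\Omega_n}|\nabla\rho_n|\dd x\ge\int_I|r'(\theta)|P(\mu_n(\theta))\dd\theta\to\omega .
$$
Expanding the square, we conclude that
\begin{equation}\label{eik}
 \int_{\Omega_n}\big(|\nabla\rho_n|-1\big)^2\dd x\to0 .
\end{equation}

\emph{Step 3: the limit profile.} The truncation $\rho_n^j=\min\{j,\max\{1/j,\rho_n\}\}$ has the gradient $\mathbf 1_{\Omega_n}\nabla\rho_n$. By \eqref{eik}, local compactness and a diagonal argument, for every $j$ the sequence $\rho_n^j$ converges a.e.\ to a $1$-Lipschitz function. Hence $\rho_n$ converges a.e.\ to a function $\rho:\R^d\to[0,\infty]$ whose truncations are all $1$-Lipschitz. Either $\rho\equiv\infty$, or $\rho$ is finite and $1$-Lipschitz.

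The sequence $U_n$ is bounded in $L^{d/2,\infty}$, so we may assume that $U_n\rightharpoonup U$ in $L^2_{\rm loc}$. The two cases give, respectively,
\begin{equation}\label{cases}
 U\le0\qquad\text{or}\qquad U(x)=\frac{2(d-2)}{\rho(x)^2}\ge\frac{2(d-2)}{(\rho(0)+|x|)^2}.
\end{equation}

\emph{Step 4: the initial datum.} Let $u_n$ be the self-similar solution with the profile $U_n$. Then $u_n(t)$ is bounded in $L^{d/2,\infty}$ and $\nabla E_d*u_n(t)$ is bounded in $L^{d,\infty}$, uniformly in $n$ and $t$. Both are therefore bounded in $L^2_{\rm loc}$. Testing \eqref{KS} with $\varphi\in C_c^\infty(\R^d)$ gives
$$
 \Big|\int\big(u_n(t)-(1-\tfrac1n)au_C\big)\varphi\dd x\Big|\le C_\varphi t ,
$$
with $C_\varphi$ independent of $n$. Letting $n\to\infty$, we see that $t^{-1}U(x/\sqrt t)\to au_C$ in the sense of distributions as $t\to0$. By \eqref{cases}, either $a\le0$ or $a\ge1$. Since $\|a_+\|=1$, the first alternative is impossible and the second gives $a\equiv1$. This is a contradiction.
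\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statements on $\eps_d$ follow from \eqref{epsd} and Lemmas \ref{ode3} and \ref{ode4}. If $d\le9$ or $\|a_+\|<1$, then Theorem \ref{fixed} provides a self-similar solution with the symmetries of $a$. Its profile satisfies $[-U]\le\|a_-\|$, and also $[U]\le\|a_+\|$ when $\|a_+\|\le1$. In the remaining case, Proposition \ref{border} and Lemma \ref{compact}(3) provide a solution with the same properties.

The first bound gives $U\ge0$ for $a\ge0$, and the second is \eqref{supU}. Finally, $R^{2-d}\int_{B_R}U\dd x=\int_{B_1}u(R^{-2},x)\dd x\to\int_{B_1}u_0\dd x$, which is \eqref{limU}.
\end{proof}

\section{Uniqueness and self-similar asymptotics}\label{sec:uniq}

For $d\ge5$ define
$$
 \kappa_d=\Big(\frac4{d-2}+\frac{8(d-2)}{d(d-4)}\Big)^{-1}.
$$
We have $\kappa_d>1$ exactly when $d\ge15$. In these dimensions the next theorem covers all the nonnegative solutions constructed above. For $5\le d\le14$ it covers only a part of the existence range.

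\begin{theorem}\label{unique}
Let $d\ge5$. A given datum has at most one nonnegative regular solution with $\sup_{t>0}[u(t)]\le\kappa_d$.
\end{theorem}

\begin{proof}
Let $u_1,u_2$ be two such solutions, $v=u_1-u_2$ and $\bar u=(u_1+u_2)/2$. Then $[\bar u(t)]\le\kappa_d$ and
$$
 v(t)=-\int_0^t\nabla\cdot\e^{(t-t')\Delta}G(t')\dd t',\qquad G=v\,\nabla E_d*\bar u+\bar u\,\nabla E_d*v .
$$
By \eqref{reg}, the bound $\|v(t)\|_m\le Ct^{-1+d/(2m)}$ holds for $m>d/2$. Suppose it holds for some $m\in(2,d)$, and let $m_1\ge2$ satisfy $0<1/m_1-1/m<1/d$. The H\"older and Hardy--Littlewood--Sobolev inequalities, with \eqref{reg} for $\bar u$, give $\|G(t)\|_{m_1}\le Ct^{-3/2+d/(2m_1)}$. This is integrable at $t=0$, so the bound for $v$ holds with $m_1$. After finitely many steps we reach the exponent $2$.

Thus $\|v(t)\|_2\le Ct^{d/4-1}\to0$ as $t\to0$, and $G\in L^\infty_{\rm loc}((0,\infty);L^2)$. The energy identity for the heat equation gives, for a.e.\ $t>0$,
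\begin{equation}\label{L2}
 \frac12\frac{\rm d}{{\rm d}t}\|v\|_2^2+\|\nabla v\|_2^2=\frac12\int\bar uv^2\dd x+\int\bar u\,(E_d*\nabla v)\cdot\nabla v\dd x .
\end{equation}

We use the following fact. If $f_i,g_i\ge0$, the $g_i$ are radially nonincreasing, and $k_{f_i}\le k_{g_i}$, then $\int\prod f_i\le\int\prod g_i$. To see it, apply the Hardy--Littlewood inequality and then replace $f_i^*$ by $g_i^*$ one at a time; the product of the other factors is nonincreasing.

Let $^\#$ denote the symmetric decreasing rearrangement. The above fact and the Hardy and P\'olya--Szeg\H o inequalities give
$$
 \frac12\int\bar uv^2\dd x\le\frac{\kappa_d}2\int u_C\,(|v|^\#)^2\dd x\le\frac{4\kappa_d}{d-2}\|\nabla v\|_2^2 .
$$
For $g=|\nabla v|$, the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} gives $k_{E_d*g}\le k_{E_d*g^\#}$. Using Rellich's inequality $\||x|^{-2}\varphi\|_2\le\frac4{d(d-4)}\|\Delta\varphi\|_2$, we get
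$$
 \|\bar u\,(E_d*g)\|_2\le\kappa_d\|u_C\,(E_d*g^\#)\|_2\le\frac{8(d-2)\kappa_d}{d(d-4)}\|\nabla v\|_2 .
$$
So the right-hand side of \eqref{L2} is at most $\|\nabla v\|_2^2$. Hence $\|v(t)\|_2$ is nonincreasing, and $v=0$.
\end{proof}

The following is a nonradial counterpart of the asymptotic result in \cite[Section 5]{BKW}.

\begin{corollary}
Let $d\ge15$, $u_0\ge0$ and $[u_0]<1$. Suppose that $\lambda^2u_0(\lambda\,\cdot)\to au_C$ as distributions when $\lambda\to\infty$. Then the solution $u$ from Theorem \ref{global} satisfies
$$
 tu(t,\sqrt t\,x)\to U(x)\quad\text{in }C^\infty_{\rm loc}(\R^d)\quad\text{as }t\to\infty,
$$
where $U$ is the profile associated with $a$ by Theorem \ref{main}.
\end{corollary}

\begin{proof}
We have $a\ge0$ and, by lower semicontinuity, $\|a\|\le[u_0]<1$. The rescaled solutions $u_\lambda$ are nonnegative, with $\cN(u_\lambda)=\cN(u)$ and $[u_\lambda(t)]\le[u_0]$. By Lemma \ref{compact}(3) and Theorem \ref{unique}, every sequence $\lambda_n\to\infty$ has a subsequence along which they converge to \eqref{ss}. Evaluate at the time $1$.
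\end{proof}

\section{Nonexistence of radial self-similar solutions and blowup}\label{sec:non}

We first classify the radial profiles which are allowed to be singular at the origin.

\begin{lemma}\label{class}
Let $w\ge0$ be a bounded solution of \eqref{w} for $0<y<\infty$ such that $V=2y^{-2}(\dot w+(d-2)w)$ is nonnegative and nonincreasing. Then $w\equiv1$, or $w=w_\alpha$ for some $\alpha\ge0$.
\end{lemma}

\begin{proof}
Since $y^{d-2}w\to0$ as $y\to0$, both relations \eqref{V} hold. Monotonicity gives $0\le y^2V\le2dw$, so $\dot w$ is bounded. For $\Pi=\dot w+(w-1)(w+d-3)$, equation \eqref{w} gives
$$
 \frac{\rm d}{{\rm d}\tau}\Big(\frac12\Pi^2+F(w)\Big)=-2(d-2)w(w-1)^2(w+d-3)-\frac12\e^{2\tau}\dot w\,\Pi .
$$
Hence $\int_{-\infty}^0w^2(w-1)^2\dd\tau<\infty$. As $\dot w$ and $\ddot w$ are bounded for $\tau\le0$, the pair $(w,\dot w)$ tends to $(1,0)$ or to $(0,0)$ as $\tau\to-\infty$.

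In the first case, $\cE$ is nonnegative, is nonincreasing near $-\infty$, and tends to $0$ there. So $w\equiv1$.

In the second case, \eqref{V} gives $V'\ge-(y/2+2w/y)V\ge-V/y$ for small $y$. Thus $V\le C/y$, and therefore $w\le Cy$. The same inequality now gives $V'\ge-CV$ near $0$. So $\alpha=V(0+)$ is finite, and $w=w_\alpha$ by Lemma \ref{ode1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Part (1) follows from Lemmas \ref{ode1}--\ref{ode4} and the intermediate value theorem.

For part (2), we use the monotone limit of rescaled truncations from \cite[Section 5]{BKW}. Suppose that the solution $u$ with the datum $\min\{1,\eps u_C\}$ is global. It is radial and nonnegative. The solution $u_\lambda$ has the datum $\min\{\lambda^2,\eps u_C\}$; let $M_\lambda$ be its mass function. Theorem \ref{comp} with (B1) gives
$$
 M_\lambda(t,r)\le k_{u_\lambda(t)}(|B_r|)\le M_{\lambda'}(t,r)\qquad\text{for }\lambda\le\lambda'.
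$$
So $M_\lambda$ is nondecreasing in $\lambda$. The case $\lambda'=\lambda$ shows that $u_\lambda(t)$ is radially nonincreasing. Criterion \eqref{BZ}, applied to $f=u_\lambda(t)$ and $T=r^2$, gives $M_\lambda(t,r)\le Cr^{d-2}$ with $C$ depending only on $d$.

Hence $M=\lim_{\lambda\to\infty}M_\lambda$ exists, and it is scale invariant. By interior parabolic estimates, it is a smooth solution of \eqref{mass} for $t,r>0$. Therefore
$$
 M(t,r)=2\sigma_dr^{d-2}w(r/\sqrt t),
$$
where $w$ satisfies the assumptions of Lemma \ref{class}. Consequently, $w(\infty)$ exists and $w(\infty)\le\eps_d$.

Write $MM_r=\frac12(M^2)_r$ in \eqref{mass} and test with $\varphi\in C_c^\infty(0,\infty)$. This gives
$$
 \Big|\int_0^\infty\big(M_\lambda(t,r)-M_\lambda(0,r)\big)\varphi(r)\dd r\Big|\le C_\varphi t
$$
uniformly in $\lambda$. Letting $\lambda\to\infty$ and then $t\to0$, we find $w(\infty)=\eps$. Thus $\eps\le\eps_d$.
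\end{proof}

\end{document}
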